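# A question of Blackburn on continued fractions in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the polynomials of degree $d$ over $\mathbb F_2$ that are denominators of a continued fraction whose partial quotients all have degree one. Blackburn asked in 1998 how their proportion behaves for large $d$. We prove that it equals $Cd^{-1/2}+O(d^{-3/2})$, where $C\approx1.2116$ is an explicit Euler product, and we determine with an exponentially small error how these polynomials factor.

## 1. Introduction

In 1998 S. R. Blackburn studied in [B] the *orthogonal multiplicity* of a polynomial. For $f\in\mathbb F_2[T]$ of degree $d$, this is the number $m(f)$ of polynomials $g$ such that

$$\frac gf=\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_d}}},\qquad a_1,\dots,a_d\in\{T,\,T+1\}.\tag{1.1}$$

Equivalently, $m(f)$ counts the tridiagonal matrices over $\mathbb F_2$ that have ones next to the diagonal and characteristic polynomial $f$. These are the transition matrices of the linear hybrid cellular automata of [CM].

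Building on work of L. Baum and M. Sweet [BS], J. Mesirov and M. Sweet had shown in [MS] that $m(f)=2$ for every irreducible $f$ of degree at least two. Blackburn proved that in general

$$m(f)\in\{0,\,2^{k(f)}\},\tag{1.2}$$

where $k(f)$ is the number of distinct irreducible factors of $f$ of degree at least two. There are only $2^d$ fractions (1.1), so the value $0$ must occur often. At the end of [B] he asked for the asymptotic behavior of

$$p(d):=2^{-d}\,\#\{f:\ \deg f=d,\ m(f)>0\}.$$

Recently D. Niedbala Giraudin [NG] expressed $p(d)$ in terms of the factorizations of the denominators of the fractions (1.1). For these he conjectured an asymptotic formula depending on a real parameter $x>0$ [NG, Conjecture 4], and the case $x=1/2$ gives a conditional answer to Blackburn's question. Here we answer the question unconditionally.

Our answer is

$$p(d)=\frac{C}{\sqrt d}+O(d^{-3/2}),\qquad C=\frac9{4\sqrt\pi}\prod_{\deg P\ge2}\Big(1+\frac1{2|P|}\Big)\Big(1-\frac1{|P|}\Big)^{1/2},$$

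where $P$ runs over irreducible polynomials and $|P|=2^{\deg P}$. We also obtain an asymptotic formula for $\sum_{\deg f=d}m(f)z^{k(f)}$ for every complex $z$. Both follow from an estimate, with a power saving, for the sum of $m(f)$ over the polynomials of any given factorization type. We treat only the field $\mathbb F_2$.

Section 2 fixes the notation and collects the consequences of Weil's theorem that we need. In Section 3 we reduce the positivity of $m(f)$ to one trace condition of Artin–Schreier type at each prime factor of $(T^2+T)f$. This expresses $m(f)$ as a sum of signs $\pm[a,b]$ over the factorizations $(T^2+T)f=ab$ (Theorem 3.3). In Section 4 we prove that these signs oscillate (Theorem 4.6). Section 5 contains the main results, Theorems 5.1, 5.2 and 5.3.

Most of the work lies in Section 4, where the argument depends on the difference between $\deg a$ and $\deg b$. Weil's bound for Kloosterman sums suffices when this difference is large. When it is small we adapt the amplification method of W. Duke, J. Friedlander and H. Iwaniec [DFI]. The general plan of expanding local conditions into a sum over factorizations, and then discarding the oscillating terms, goes back to D. R. Heath-Brown [HB] and to É. Fouvry and J. Klüners [FK].

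## 2. Preliminaries

We refer to [R] for the arithmetic of $A=\mathbb F_2[T]$. The letters $P$ and $\ell$ denote primes, that is, irreducible polynomials. We write $\mathcal M_n$ for the set of the $2^n$ polynomials of degree $n$, and $|a|=2^{\deg a}$. The notation $P\,\|\,a$ means that $P\mid a$ and $P^2\nmid a$. The symbols $\mu$ and $\varphi$ denote the Möbius and Euler functions, while $\tau(a)$ and $\omega(a)$ are the numbers of divisors and of prime divisors of $a$. Implied constants are absolute unless a dependence is indicated.

We will use two standard facts. The number of primes of degree $n$ lies between $2^n/(2n)$ and $2^n/n$. Also $2^{\omega(a)}\le\tau(a)\le2^{o(n)}$, uniformly for $\deg a\le n$.

Let $\alpha\in\mathbb F_2(T)$ and let $\theta$ be a root of $P$. We define $\operatorname{res}_P(\alpha)$ as the trace, from $\mathbb F_2(\theta)$ to $\mathbb F_2$, of the coefficient of $(T-\theta)^{-1}$ in the expansion of $\alpha$ at $\theta$. By the residue theorem, $\sum_P\operatorname{res}_P(\alpha)$ is the coefficient of $T^{-1}$ in the expansion of $\alpha$ at infinity.

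For a nonzero $n\in A$ and a rational function $x$ with denominator prime to $n$, put

$$e_n(x):=\prod_{P\mid n}(-1)^{\operatorname{res}_P(x/n)}.$$

This depends only on $x$ modulo $n$. If $x$ is a polynomial of degree less than $\deg n$, then $e_n(x)=-1$ exactly when $T^{\deg n-1}$ occurs in $x$. Hence the maps $x\mapsto e_n(vx)$, with $v\in A/nA$, are all the additive characters of $A/nA$. Möbius inversion then gives

$$\sum_{x\in(A/nA)^*}e_n(x)=\mu(n).\tag{2.1}$$

For coprime $a$ and $b$, the definition and the residue theorem give

$$e_{ab}(x)=e_a(x/b)\,e_b(x/a),\tag{2.2}$$

$$e_a(y/b)=e_b(y/a)\qquad\text{for }y\in A\text{ with }\deg y\le\deg(ab)-2.\tag{2.3}$$

**Definition 2.1.** For nonzero $a,b\in A$ we put $[a,b]=e_a(1/b)$ if $(a,b)=1$, and $[a,b]=0$ otherwise.

By (2.3) we have $[a,b]=[b,a]$ whenever $\deg(ab)\ge2$.

**Definition 2.2.** The *type* of $P_1^{\nu_1}\cdots P_r^{\nu_r}$, where the $P_v$ are distinct primes and $\nu_v\ge1$, is the multiset of pairs $(\deg P_v,\nu_v)$. A *class* is a nonempty set consisting of all the polynomials of one type.

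There are at most $2^{o(d)}$ classes of degree at most $d$, because $\prod_{n,\nu\ge1}(1-x^{n\nu})^{-1}$ converges for $|x|<1$.

The following two statements are consequences of the Riemann hypothesis for curves. See [LN, Theorem 5.45] for the first and [R, Chapters 4 and 9] for the second.

**Proposition 2.3.**

(i) *Let $\psi$ be a nontrivial additive character of a finite field $\mathbb F$, and let $v,\kappa\in\mathbb F$ with $\kappa\ne0$. Then $\big|\sum_{x\in\mathbb F^*}\psi(vx+\kappa/x)\big|\le2|\mathbb F|^{1/2}$.*

(ii) *Let $\chi$ be a nonprincipal Dirichlet character modulo $a\in A$. Then $\prod_P(1-\chi(P)u^{\deg P})^{-1}$ is a polynomial in $u$ of degree less than $\deg a$, whose inverse roots have absolute value at most $\sqrt2$.*

From (ii) we deduce a bound for character sums over a class, which will be needed in Section 5.

**Corollary 2.4.** *Let $\chi$ be a nonprincipal Dirichlet character modulo $a$, and let $\lambda\subset\mathcal M_j$ be a class. Then*

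$$\sum_{b\in\lambda}\chi(b)\ll|a|^3\,2^{3j/4}.$$

*Proof.* Taking the logarithmic derivative in Proposition 2.3(ii), we obtain

$$\Big|\sum_{h\mid n}h\sum_{\deg P=h}\chi(P)^{n/h}\Big|\le(\deg a-1)\,2^{n/2}.$$

The terms with $h<n$ contribute at most $\sum_{h\le n/2}2^h\le2\cdot2^{n/2}$. Therefore

$$\Big|\sum_{\deg P=n}\chi(P)\Big|\le(\deg a+1)\frac{2^{n/2}}n.$$

Consider the following polynomial in the variables $u$ and $z_{n,\nu}$:

$$E=\prod_{\deg P\le j}\Big(1+\sum_{\nu=1}^jz_{\deg P,\nu}\,\chi(P)^\nu u^{\nu\deg P}\Big).$$

If the type of $\lambda$ consists of the pairs $(n_v,\nu_v)$, then our sum is the coefficient of $u^j\prod_vz_{n_v,\nu_v}$ in $E$.

Take $|z_{n,\nu}|=1$ and $|u|=2^{-3/4}$. We have $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ for every complex $w$, and $\sum_P|u|^{2\deg P}$ converges. Hence

$$|E|\ll\exp\Big((\deg a+1)\sum_{n\ge1}\frac{2^{-n/4}}n\Big)=(1-2^{-1/4})^{-\deg a-1}\ll|a|^3.$$

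Cauchy's inequality for the coefficients of $E$ gives the result. $\square$

## 3. The multiplicity of a polynomial

In this section we express $m(f)$ in terms of the symbol $[a,b]$. From here on $Q=T^2+T$, and a dash denotes the derivative with respect to $T$.

Call a pair $(f,g)$ *perfect* if it is obtained from $(1,0)$ by finitely many steps $(f,g)\mapsto(af+g,f)$ with $\deg a=1$. Thus $m(f)$ is the number of $g$ for which $(f,g)$ is perfect. Our first lemma is a finite form of the criterion of [BS]; compare [MS] and [CM].

**Lemma 3.1.** *Put $B(f,g)=(Qfg)'+f^2+g^2$.*

(i) *If $a\in\{0,1,T,T+1\}$, then $B(f,g+af)=B(f,g)$.*

(ii) *If $f\ne0$ and $\deg g<\deg f$, then $(f,g)$ is perfect if and only if $B(f,g)=1$.*

*Proof.* We have $B(f,g+af)=B(f,g)+((Qa)'+a^2)f^2$, and $(Qa)'=a^2$ for the four given values of $a$. This proves (i).

Since $B$ is symmetric and $B(1,0)=1$, part (i) shows that $B=1$ on perfect pairs. We prove the converse by induction on $d=\deg f$, the case $d=0$ being clear.

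If $d\ge1$ and $B(f,g)=1$, then $(Qfg)'=f^2+g^2+1$ has degree $2d$. Its degree is at most $d+\deg g+1$, so $\deg g=d-1$. Write $f=ag+h$ with $\deg a=1$ and $\deg h<\deg g$. Then $B(g,h)=1$ by (i), so $(g,h)$ is perfect, and so is $(f,g)$. $\square$

**Lemma 3.2.** *Let $F\in A$ be nonzero, let $W=\{g/F:\ \deg g<\deg F\}$, and let $\beta\in W$. The number of $\alpha\in W$ with $\alpha'+\alpha^2=\beta^2$ is*

$$\prod_{P\mid F}\big(1+(-1)^{\operatorname{res}_P(\beta)}\big).$$

*Proof.* Every derivative in $\mathbb F_2(T)$ is a square, so the Cartier operator $\mathcal C(\alpha)=\sqrt{\alpha'}$ is defined and additive. The equation reads $\mathcal C(\alpha)+\alpha=\beta$.

Since $\mathcal C(g/F)=\sqrt{(gF)'}/F$, the operator $\mathcal C$ preserves $W$. For the same reason it preserves each summand in the partial fraction decomposition of $W$. We may therefore assume that $F$ is a positive power of a prime $P$.

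Write $\alpha=\sum_\theta\sum_{n\ge1}c_{\theta,n}(T-\theta)^{-n}$, where $\theta$ runs over the roots of $P$. Then

$$\mathcal C(\alpha)=\sum_\theta\sum_{n\ge1}\sqrt{c_{\theta,2n-1}}\,(T-\theta)^{-n}.$$

Thus $\mathcal C(\alpha)=\alpha$ means that $c_{\theta,2n-1}=c_{\theta,n}^2$ for all $n$. Looking at the largest $n$ with $c_{\theta,n}\neq0$, we see that this forces $c_{\theta,n}=0$ for $n\ge2$ and $c_{\theta,1}\in\mathbb F_2$. The $c_{\theta,1}$ are conjugate, so they are then equal. Hence the kernel of $\mathcal C+1$ on $W$ is $\{0,P'/P\}$, and its image has codimension one.

For any $\alpha\in W$, the coefficient of $(T-\theta)^{-1}$ in $\mathcal C(\alpha)+\alpha$ is $\sqrt{c_{\theta,1}}+c_{\theta,1}$, which has trace zero. On the other hand $\operatorname{res}_P(T^{\deg F-1}/F)=1$. So the image of $\mathcal C+1$ is exactly the kernel of $\operatorname{res}_P$ on $W$, and the lemma follows. $\square$

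Put $\varepsilon(a)=(-1)^{\deg\gcd(a,Q)}$. The two lemmas combine to give the formula on which the rest of the paper is based.

**Theorem 3.3.** *For every nonzero $f\in A$,*

$$m(f)=\frac14\sum_{ab=Qf}\varepsilon(a)\,[a,b].$$

*The summand does not change when $a$ and $b$ are interchanged.*

*Proof.* Let $d=\deg f$. We apply Lemma 3.2 with $F=Qf$ and $\beta=(f+1)/F$. For $\alpha=g/F$, the equation $\alpha'+\alpha^2=\beta^2$ is equivalent to $B(f,g)=1$.

By Lemma 3.1(i), the solutions with $\deg g\le d+1$ fall into sets of four, of the form $\{g+af:\deg a\le1\}$. Each set has exactly one member of degree less than $d$. By Lemma 3.1(ii) we obtain

$$4m(f)=\prod_{P\mid Qf}\big(1+(-1)^{\operatorname{res}_P(\beta)}\big).\tag{3.1}$$

The terms in the expansion of this product correspond to the factorizations $Qf=ab$ with $(a,b)=1$. Since

$$\beta=\frac1T+\frac1{T+1}+\frac1{ab},$$

the term $\prod_{P\mid a}(-1)^{\operatorname{res}_P(\beta)}$ equals $\varepsilon(a)e_a(1/b)$. For such a factorization we also have $\varepsilon(a)\varepsilon(b)=1$ and $[a,b]=[b,a]$. $\square$

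Since $\omega(Qf)=k(f)+2$, formula (3.1) also recovers Blackburn's result (1.2).

## 4. The oscillation of the symbol $[a,b]$

In this section $1\le i\le j$ are integers and

$$S=\sum_{b\in\mathcal M_j}\beta_b\,U_b,\qquad U_b=\sum_{a\in\mathcal M_i}\alpha_a\,[a,b],$$

where $\alpha_a$ and $\beta_b$ are arbitrary complex numbers of absolute value at most $1$. We want to improve on the trivial bound $2^{i+j}$. We may assume that $i$ is large, and we put $\sigma=\lfloor i/500\rfloor$. By the Cauchy–Schwarz inequality,

$$|S|^2\le2^j\sum_{b\in\mathcal M_j}|U_b|^2.\tag{4.1}$$

An *interval* is a set $I=\{x_0+y:\ y\in A,\ \deg y<h\}$ with $x_0\in A$ and $h\ge0$. It has $|I|=2^h$ elements. Each $\mathcal M_h$ is an interval, and two intervals are either disjoint or nested. Two lemmas will serve in both of the cases below.

**Lemma 4.1.** *Let $n$ be squarefree, let $r\neq0$ be prime to $n$, and let $\kappa$ be invertible modulo $n$. Let $\Psi:A\to\mathbb C$ be periodic modulo $r$, with $|\Psi|\le1$. Then for every interval $I$,*

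$$\Big|\sum_{x\in I,\ (x,n)=1}\Psi(x)\,e_n(\kappa/x)\Big|\le\tau(n)\,|r|\,|n|^{1/2}+\frac{|I|}{|n|}.$$

*Proof.* Split $I$ into residue classes modulo $r$. There are at most $|r|$ nonempty pieces. Each has the form $\{x_1+ry:\deg y<h'\}$, with the same $h'\ge0$, and $\Psi$ is constant on it.

If $h'\ge\deg n$, each piece covers $A/nA$ evenly. By (2.1) the whole sum is then at most $|I|/|n|$ in absolute value.

If $h'<\deg n$, each piece maps bijectively onto a coset $x_1+Y$ of an additive subgroup $Y$ of $A/nA$. The indicator function of this coset is the average of $e_n(v(x-x_1))$ over those $v$ for which $y\mapsto e_n(vy)$ is trivial on $Y$. So each piece contributes at most

$$\max_v\Big|\sum_{x\in(A/nA)^*}e_n(vx+\kappa/x)\Big|.$$

By (2.2) and Proposition 2.3(i), this is at most $\tau(n)|n|^{1/2}$. $\square$

Given nonzero $N,a\in A$, let $a^\sharp$ be the product of the primes $P$ with $P\,\|\,a$ and $P\nmid N$, and put $a^\flat=a/a^\sharp$. Then $a^\sharp$ is squarefree and prime to $Na^\flat$.

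**Lemma 4.2.** *For $h\ge0$ and real $t\ge0$, the number of $a\in\mathcal M_h$ with $\deg a^\flat>t$ is $O(|N|^22^{h-t/3})$.*

*Proof.* Let $\mathcal V$ be the set of nonzero $v$ such that every prime with $P\,\|\,v$ divides $N$. Since $a^\flat\in\mathcal V$, the number in question is at most

$$\sum_{v\in\mathcal V,\ \deg v>t}\frac{2^h}{|v|}\le2^{h-t/3}\prod_{P\mid N}\big(1-|P|^{-2/3}\big)^{-1}\prod_P\Big(1+\sum_{\nu\ge2}|P|^{-2\nu/3}\Big).$$

The last product converges, and the previous one is at most $3^{\omega(N)}\le|N|^2$. $\square$

### 4.1. The unbalanced case.

When $b$ is appreciably longer than $a$, it is enough to expand the square in (4.1).

**Proposition 4.3.** *If $j\ge i+\sigma$, then $|S|\le2^{i+j-\sigma/6+o(i)}$.*

*Proof.* We have

$$\sum_{b\in\mathcal M_j}|U_b|^2\le\sum_{a_1,a_2\in\mathcal M_i}\Big|\sum_{b\in\mathcal M_j}[a_1,b][a_2,b]\Big|.$$

Take $N=1$, and put $n=(a_1a_2)^\sharp$ and $r=(a_1a_2)^\flat$. By Lemma 4.2 and the bound for $\tau$, at most $2^{2i-\sigma/3+o(i)}$ pairs $(a_1,a_2)$ have $\deg r>\sigma$. For these we bound the inner sum by $2^j$.

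Suppose now that $\deg r\le\sigma$. Write $a_v=n_vr_v$ with $n_v=\gcd(n,a_v)$, so that $n=n_1n_2$ and $r=r_1r_2$. Let $\kappa$ be the unit modulo $n$ which is congruent to $n_2/r_1$ modulo $n_1$ and to $n_1/r_2$ modulo $n_2$.

The product $[a_1,b][a_2,b]$ vanishes unless $(b,n)=1$. In that case, by (2.2), it equals $\Psi(b)e_n(\kappa/b)$, where $\Psi$ is periodic modulo $r$ and $|\Psi|\le1$. Since $|r||n|=2^{2i}$, Lemma 4.1 bounds the inner sum by

$$2^{i+\sigma/2+o(i)}+2^{j-2i+\sigma}\le2^{j-\sigma/2+o(i)}.$$

Altogether $\sum_b|U_b|^2\le2^{2i+j-\sigma/3+o(i)}$, and (4.1) completes the proof. $\square$

### 4.2. The balanced case.

Assume now that $i\le j<i+\sigma$. We follow the amplification method of [DFI]. As in [BC], the complementary divisor $c$ below is kept inside the square in the last use of the Cauchy–Schwarz inequality.

Put $s=2\sigma$. Let $\mathcal L$ be the set of primes of degree $s$, and let $L=\#\mathcal L$. Let $\Xi$ be the set of triples $\xi=(\ell_1,\ell_2,c)$, where $\ell_1\ne\ell_2$ belong to $\mathcal L$ and $c$ is a nonzero polynomial with $\deg c<s+i-j$. In particular $\deg c<s$, and

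$$\#\Xi\le L^22^{s+i-j}\le2^{3s}.\tag{4.2}$$

For $\xi\in\Xi$ and $a,x\in\mathcal M_i$, put $b=(\ell_1a+\ell_2x)/c$. If $b$ is a polynomial of degree $j$ prime to $\ell_1a$, we define

$$K_\xi(a,x)=e_{\ell_1a}\Big(\frac{\ell_1+\ell_2}b\Big),$$

and otherwise we put $K_\xi(a,x)=0$. Finally let

$$\kappa(\xi)=\frac{c(\ell_1+\ell_2)}{\ell_1\ell_2}.$$

**Lemma 4.4.** *Let $\xi,\tilde\xi\in\Xi$.*

(i) *The function $K_\xi$ is nonzero on at most $2^{i+j-s}$ pairs $(a,x)$.*

(ii) *The map $\kappa$ takes each value at most twice.*

(iii) *If $\kappa(\xi)\ne\kappa(\tilde\xi)$, then*

$$\sum_{a,x\in\mathcal M_i}K_\xi(a,x)K_{\tilde\xi}(a,x)\ll2^{20s+17i/9}.$$

*Proof.* For fixed $a$, the polynomial $x$ is determined by $b$, and $bc\equiv\ell_1a$ modulo $\ell_2$. As $\ell_2\nmid c$, this leaves $2^{j-s}$ values of $b\in\mathcal M_j$, which proves (i).

Both $c$ and $\ell_1+\ell_2$ are nonzero of degree less than $s$, so the fraction defining $\kappa(\xi)$ is reduced. It therefore determines the set $\{\ell_1,\ell_2\}$, and then $c$. This proves (ii).

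We turn to (iii). Write $\tilde\xi=(\tilde\ell_1,\tilde\ell_2,\tilde c)$ and

$$\kappa(\xi)+\kappa(\tilde\xi)=\frac w{\ell_1\ell_2\tilde\ell_1\tilde\ell_2},\qquad N=w\,c\,\tilde c\,\ell_1\ell_2\tilde\ell_1\tilde\ell_2.$$

Here $w\ne0$ and $\deg w\le4s$, so $\deg N\le10s$. Fix $a\in\mathcal M_i$ and write $a=a^\flat a^\sharp$ with respect to this $N$. We examine how $K_\xi(a,x)$ depends on $x$.

First consider the condition $\deg b=j$. It says that $\deg(x+x_0)=h$, where $x_0$ is the polynomial part of $\ell_1a/\ell_2$ and $h=j+\deg c-s$. Since $\deg x_0=i$ and $0\le h<i$, it means that $x$ lies in the interval $x_0+\mathcal M_h\subset\mathcal M_i$.

Next, by (2.2),

$$e_{\ell_1a}\Big(\frac{\ell_1+\ell_2}b\Big)=e_{\ell_1a^\flat}\Big(\frac{\ell_1+\ell_2}{a^\sharp b}\Big)\,e_{a^\sharp}\Big(\frac{\ell_1+\ell_2}{\ell_1a^\flat b}\Big).$$

The conditions $b\in A$ and $(b,\ell_1a^\flat)=1$ depend only on $x$ modulo $c\ell_1a^\flat$, and so does the first factor on the right. This modulus divides $Na^\flat$.

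Modulo $a^\sharp$ we have $b\equiv\ell_2x/c$. So $(b,a^\sharp)=1$ if and only if $(x,a^\sharp)=1$, and the second factor equals $e_{a^\sharp}\big(\kappa(\xi)/(a^\flat x)\big)$.

The same description holds for $\tilde\xi$. Hence

$$\sum_{x\in\mathcal M_i}K_\xi(a,x)K_{\tilde\xi}(a,x)=\sum_{x\in I,\ (x,a^\sharp)=1}\Psi(x)\,e_{a^\sharp}\Big(\frac{\kappa(\xi)+\kappa(\tilde\xi)}{a^\flat x}\Big),$$

where $I\subset\mathcal M_i$ is empty or an interval, and $\Psi$ is periodic modulo $Na^\flat$ with $|\Psi|\le1$. By the choice of $N$, the element $(\kappa(\xi)+\kappa(\tilde\xi))/a^\flat$ is invertible modulo $a^\sharp$.

If $\deg a^\flat\le i/3$, then $|a^\flat||a^\sharp|^{1/2}\le2^{2i/3}$, and Lemma 4.1 bounds the last sum by $|N|\,2^{2i/3+o(i)}$. By Lemma 4.2 there are $O(|N|^22^{8i/9})$ other values of $a$, and for them we use the trivial bound $2^i$. Summing over $a$ gives $O(|N|^22^{17i/9})$, as required. $\square$

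**Proposition 4.5.** *If $i\le j<i+\sigma$, then $|S|\le2^{i+j-\sigma/2+o(i)}$.*

*Proof.* For $b\in\mathcal M_j$ and $y\in A/bA$, put

$$U_{b,y}=\sum_{\substack{\ell\in\mathcal L,\ \ell\nmid b,\ a\in\mathcal M_i\\ \ell a\equiv y\bmod b}}\alpha_a\,[a,b].$$

Then $\sum_yU_{b,y}=\#\{\ell\in\mathcal L:\ell\nmid b\}\cdot U_b$. At most $j/s=O(1)$ primes of $\mathcal L$ divide $b$, so the factor in front of $U_b$ is at least $L/2$. The Cauchy–Schwarz inequality in $y$, together with (4.1), gives

$$|S|^2\le\frac{2^{2j+2}}{L^2}\,\mathcal D,\qquad\text{where }\ \mathcal D=\sum_{b\in\mathcal M_j}\sum_{y\in A/bA}|U_{b,y}|^2.\tag{4.3}$$

Expanding the square, we find

$$\mathcal D=\sum\alpha_a\overline{\alpha_x}\,[a,b][x,b].$$

The sum runs over $\ell_1,\ell_2\in\mathcal L$, $a,x\in\mathcal M_i$ and $b\in\mathcal M_j$ such that $(\ell_1a,b)=1$ and $\ell_1a+\ell_2x=bc$ for some $c\in A$. Let $\mathcal D_0$ be the contribution of the terms with $c=0$, and let $\mathcal D_1$ be the rest.

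The equation $\ell_1a=\ell_2x$ has at most $L2^i+L^22^{i-s}\le2L\,2^i$ solutions. Hence

$$|\mathcal D_0|\le2L\,2^{i+j}.$$

Suppose now that $c\ne0$. The leading terms of $\ell_1a$ and $\ell_2x$ cancel, so $\deg c<s+i-j$. Moreover $\ell_1\ne\ell_2$, since otherwise $b$ would divide the nonzero polynomial $a+x$, whose degree is less than $j$. Thus $\xi=(\ell_1,\ell_2,c)$ lies in $\Xi$. Using $1/x\equiv\ell_2/(\ell_1a)$ modulo $b$, and then (2.3), we get

$$[a,b][x,b]=e_b\Big(\frac1a+\frac1x\Big)=e_b\Big(\frac{\ell_1+\ell_2}{\ell_1a}\Big)=K_\xi(a,x).$$

Therefore $\mathcal D_1=\sum_{a,x}\alpha_a\overline{\alpha_x}\sum_{\xi\in\Xi}K_\xi(a,x)$. By the Cauchy–Schwarz inequality, Lemma 4.4 and (4.2),

$$|\mathcal D_1|^2\le2^{2i}\sum_{\xi,\tilde\xi\in\Xi}\ \sum_{a,x\in\mathcal M_i}K_\xi(a,x)K_{\tilde\xi}(a,x)\ll2^{2i}\big(L^22^{2i}+2^{26s+17i/9}\big).$$

Since $26s\le26i/250<i/9$, this gives $\mathcal D_1\ll L\,2^{2i}$.

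We conclude that $\mathcal D\ll L\,2^{2i+\sigma}$. As $L\ge2^{2\sigma}/(4\sigma)$, inequality (4.3) yields $|S|^2\ll\sigma\,2^{2i+2j-\sigma}$. $\square$

Propositions 4.3 and 4.5 together give the following analogue over $\mathbb F_2[T]$ of the estimate of [DFI].

**Theorem 4.6.** *Let $i,j\ge1$, and let $|\alpha_a|\le1$ and $|\beta_b|\le1$. Then*

$$\sum_{a\in\mathcal M_i}\sum_{b\in\mathcal M_j}\alpha_a\beta_b\,[a,b]\ll2^{\,i+j-\min(i,j)/4000}.$$

*Proof.* By the symmetry of $[a,b]$ we may assume that $i\le j$. The bound is trivial when $i$ is bounded. For large $i$ it follows from the two propositions, since $\sigma/6=i/3000+O(1)$. $\square$

## 5. The proportion $p(d)$

We now show that, on average over any class, $m(f)$ may be replaced by the weight

$$\rho(f):=2^{\,1-\deg\gcd(f,Q)}\prod_{P\,\|\,f,\ \deg P\ge2}\frac{|P|-2}{|P|-1},$$

which depends only on the type of $f$. We put $\delta=10^{-5}$; we have not tried to optimize this value.

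**Theorem 5.1.** *For every class $\lambda\subset\mathcal M_d$,*

$$\sum_{f\in\lambda}m(f)=\sum_{f\in\lambda}\rho(f)+O\big(2^{(1-\delta)d}\big).$$

*Proof.* Put $D=d+2$ and $\Lambda=\{Qf:f\in\lambda\}$. Since $T$ and $T+1$ are the only primes of degree one, $\Lambda$ is a class of degree $D$. By Theorem 3.3,

$$\sum_{f\in\lambda}m(f)=\frac14\sum_{ab\in\Lambda}\varepsilon(a)[a,b]=\frac12\Sigma_1+\frac14\Sigma_2.$$

Here $\Sigma_1$ is the sum of the terms with $\deg a\le D/20$, and $\Sigma_2$ is the sum of those in which both degrees exceed $D/20$. We have used the symmetry of the summand to account for the terms with $\deg b\le D/20$.

We first estimate $\Sigma_2$. For coprime $a$ and $b$, the type of $ab$ is the union of the types of $a$ and $b$. For all other pairs $[a,b]=0$. Thus $\Sigma_2$ is a sum of at most $2^{o(D)}$ expressions

$$\sum_{a\in\lambda_1}\sum_{b\in\lambda_2}\varepsilon(a)[a,b],$$

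where $\lambda_1$ and $\lambda_2$ are classes whose degrees exceed $D/20$ and add up to $D$. Theorem 4.6 gives

$$|\Sigma_2|\le2^{D-D/80000+o(D)}\ll2^{(1-\delta)d}.$$

We now evaluate $\Sigma_1$. Fix $a$ of degree $i\le D/20$. We expand the function $b\mapsto[a,b]$ in Dirichlet characters modulo $a$:

$$[a,b]=\sum_\chi c_\chi\,\chi(b),\qquad|c_\chi|\le1.$$

By (2.1), the coefficient of the principal character is $\mu(a)/\varphi(a)$.

The set of $b$ prime to $a$ with $ab\in\Lambda$ is either empty or consists of the elements prime to $a$ of a single class. By Corollary 2.4, the nonprincipal characters contribute $O(|a|^42^{3(D-i)/4})$ for this $a$. Summing over $a$, we obtain

$$\Sigma_1=\sum_{\substack{ab\in\Lambda,\ (a,b)=1\\ \deg a\le D/20}}\frac{\varepsilon(a)\mu(a)}{\varphi(a)}+O\big(2^{77D/80}\big).$$

There are $(D+1)2^D$ pairs $(a,b)$ with $\deg(ab)=D$, and $\varphi(a)\ge|a|\,2^{-\omega(a)}$. So dropping the condition $\deg a\le D/20$ changes the sum by at most $2^{19D/20+o(D)}$. Finally, for each $f$ we have

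$$\sum_{ab=Qf,\ (a,b)=1}\frac{\varepsilon(a)\mu(a)}{\varphi(a)}=\prod_{P\,\|\,Qf}\Big(1-\frac{\varepsilon(P)}{|P|-1}\Big)=2\rho(f).$$

Hence $\frac12\Sigma_1=\sum_{f\in\lambda}\rho(f)+O(2^{(1-\delta)d})$, and the theorem is proved. $\square$

For complex $z$ we define

$$M_d(z)=2^{-d}\sum_{f\in\mathcal M_d}m(f)\,z^{k(f)},\qquad H(z)=\frac92\cdot4^{-z}\prod_{\deg P\ge2}\Big(1+\frac z{|P|}\Big)\Big(1-\frac1{|P|}\Big)^z.$$

Thus $M_d(z)$ is the mean of $z^{k(f)}$ over the denominators of the $2^d$ fractions (1.1). The function $H$ is entire.

**Theorem 5.2.** *Let $R\ge1$. Uniformly for $|z|\le R$ and $d\ge1$,*

$$M_d(z)=\frac{H(z)}{\Gamma(z)}\,d^{z-1}+O_R\big(d^{\operatorname{Re}z-2}\big).$$

*Proof.* In this proof all constants may depend on $R$. The function $z^{k(f)}$ is constant on each class and has absolute value at most $2^{o(d)}$. Summing Theorem 5.1 over the $2^{o(d)}$ classes of degree $d$, we get

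$$M_d(z)=2^{-d}\sum_{f\in\mathcal M_d}\rho(f)z^{k(f)}+O(2^{-\delta d/2}).\tag{5.1}$$

For $|u|<1/2$ we have the Euler product

$$\sum_{f\ne0}\rho(f)z^{k(f)}u^{\deg f}=\frac12\Big(\frac{2-u}{1-u}\Big)^2\prod_{\deg P\ge2}\big(1+z\,h_P(u)\big),$$

where, with $n=\deg P$,

$$h_P(u)=\frac{u^n}{1-u^n}-\frac{u^n}{|P|-1}.$$

Since $\prod_P(1-u^{\deg P})=1-2u$, this product equals $(1-2u)^{-z}G(u)$, with

$$G(u)=\frac12(2-u)^2(1-u)^{2z-2}\prod_{\deg P\ge2}\big(1+z\,h_P(u)\big)\big(1-u^{\deg P}\big)^z.$$

For $|u|\le0.7$, the factor at a prime of degree $n$ is $1+O(|u|^{2n}+2^{-n}|u|^n)$. So $G$ is holomorphic and bounded in $|u|<0.7$, and $G(w/2)=\sum_ng_nw^n$ with $g_n\ll(3/4)^n$. Moreover $h_P(1/2)=1/|P|$, so

$$\sum_ng_n=G(1/2)=H(z).$$

The first term on the right of (5.1) is

$$\sum_{n=0}^dg_n\binom{d-n+z-1}{d-n}.$$

The terms with $n>d/2$ are exponentially small in $d$. For $n\le d/2$, Stirling's formula gives

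$$\binom{d-n+z-1}{d-n}=\frac{d^{z-1}}{\Gamma(z)}+O\big((n+1)\,d^{\operatorname{Re}z-2}\big).$$

Multiplying by $g_n$ and summing, we obtain the stated formula. $\square$

The answer to Blackburn's question is a special case.

**Theorem 5.3.** *The proportion of polynomials of degree $d$ over $\mathbb F_2$ with positive orthogonal multiplicity is*

$$p(d)=\frac C{\sqrt d}+O(d^{-3/2}),\qquad C=\frac9{4\sqrt\pi}\prod_{\deg P\ge2}\Big(1+\frac1{2|P|}\Big)\Big(1-\frac1{|P|}\Big)^{1/2}\approx1.2116.$$

*Proof.* By (1.2), the number $m(f)2^{-k(f)}$ is $1$ if $m(f)>0$ and $0$ otherwise. Hence $p(d)=M_d(1/2)$. Now apply Theorem 5.2 with $\Gamma(1/2)=\sqrt\pi$. $\square$

We close with two further consequences. The first extends the theorem of Mesirov and Sweet, in a statistical form, to products of several primes.

**Corollary 5.4.** *Fix $k\ge1$. Let $\lambda\subset\mathcal M_d$ be a class consisting of products of $k$ distinct primes, of degrees $n_1,\dots,n_k\ge2$. The proportion of $f\in\lambda$ with $m(f)>0$ is*

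$$2^{1-k}\prod_{v=1}^k\frac{2^{n_v}-2}{2^{n_v}-1}+O_k\big(d^k2^{-\delta d}\big).$$

*Proof.* The inequality $\binom Nh\ge(N/h)^h$ for $1\le h\le N$ and the lower bound for the number of primes give $\#\lambda\ge2^d/(2kd)^k$. Divide the formula of Theorem 5.1 by $2^k\,\#\lambda$ and use (1.2). $\square$

**Corollary 5.5.** *Choose $f$ uniformly among the polynomials of degree $d$ with $m(f)>0$, and put $V=\frac12\ln d$. As $d\to\infty$, the variable*

$$\frac{\log_2m(f)-V}{\sqrt V}$$

*converges in distribution to a standard normal variable.*

*Proof.* For these polynomials $\log_2m(f)=k(f)$. Fix a real $t$ and put $\zeta=\exp(\mathrm it/\sqrt V)$. By (1.2) and Theorem 5.2, the mean of $\zeta^{k(f)}$ is

$$\frac{M_d(\zeta/2)}{M_d(1/2)}=(1+o(1))\exp\big(V(\zeta-1)\big)=(1+o(1))\exp\Big(\mathrm it\sqrt V-\frac{t^2}2\Big).$$

The result follows from Lévy's continuity theorem. $\square$
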